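# Zener resonances of dissipative Bloch bands: Current to all orders in the interband coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** We calculate the steady current of a two-band tight-binding model in a uniform static electric field, at finite temperature and with independent rates $\alpha$ and $\gamma$ of relaxation and dephasing. The result is exact in the field and in the interband dipole coupling. It replaces, and corrects, the second-order formula of Zhao and Hone. For separated bands it reduces near each Zener resonance to a saturated line shape, with an error bound that holds down to zero damping, even for exponentially narrow lines. We obtain a sharp criterion for a resonance to appear as a peak of the current. For any nonzero dipole moment the number of such resonances at weak damping is $(L-3\ln L)/2\eta+O(1)$. Here $L=\ln(\Delta^3/\alpha\gamma^2)$, $\Delta$ is the separation of the band centers, and $\eta$ is an explicit decreasing function of the bandwidth.

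## I. INTRODUCTION

In two papers [1,2] Zhao, Hone and Yan studied how scattering affects transitions between the minibands of a biased superlattice. A single band gives the Esaki-Tsu current [3], which falls once the Bloch frequency exceeds the damping rate. A second band adds Zener resonances at the fields where the two Wannier-Stark ladders cross [4]. Reference [1] calculated the current at finite temperature, to second order in the dipole coupling and with one relaxation rate. Its plots show peaks that become more numerous as the bands widen. That expansion requires the Rabi frequency of a resonance to be small compared with the damping, so it fails where the peaks are sharpest.

Later work has gone beyond perturbation theory in several ways. Kleinert and Bryksin [5] used phenomenological kinetic equations. Kitamura, Nagaosa and Morimoto [6] and Onishi, Xu and Fu [7] obtained the current due to a single passage through the gap, which has no resonances. Terada *et al.* [8] added a second passage in the adiabatic-impulse approximation, suitable when the Bloch period exceeds the relaxation time. De Beule *et al.* [9] gave an exact Floquet expression for a lattice coupled to a reservoir, and evaluated its Zener resonances numerically. Saturated Lorentzian lines are familiar from resonant tunneling [10] and from the rotating-wave treatment of driven qubits [11]. To our knowledge, none of these works controls the error in the line shape or determines which resonances produce peaks.

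In this paper we do both. We first solve the model of Ref. [1] for any coupling and two independent rates, Eqs. (14)–(17). We then derive the line shape with its error, Eq. (25), the criterion for a peak, Eq. (30), and the number of peaks, Eq. (31). We borrow two tools: Feshbach's projection onto resonant modes [12], and integration along a level line through a complex crossing point, as used by Davis and Pechukas [13].

## II. MODEL

We set $\hbar=1$ and measure the dimensionless wave vector $k$ from the zone boundary, in the direction of the force. The model of Ref. [1] is then

$$
H(k)=\begin{pmatrix}\epsilon_1&\mu/2\\ \mu/2&\epsilon_2\end{pmatrix},\qquad
\epsilon_{1,2}(k)=\Delta_{1,2}\pm\tfrac12W_{1,2}\cos k. \tag{1}
$$

Here $\mu=2eER$, where $E$ is the field and $eR$ the interband dipole moment. The Bloch frequency is $\omega_B=eEd>0$, with $d$ the lattice constant. We take $\Delta=\Delta_2-\Delta_1>0$ and $W=(W_1+W_2)/2>0$. We write $\partial=\partial/\partial k$, and $\langle\cdot\rangle$ for the average over $k$.

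The density matrix obeys the stochastic Liouville equation

$$
(\partial_t+\omega_B\partial)\rho=-i[H,\rho]-
\begin{pmatrix}\alpha(\rho_{11}-\rho^T_1)&\gamma\rho_{12}\\ \gamma\rho_{21}&\alpha(\rho_{22}-\rho^T_2)\end{pmatrix}, \tag{2}
$$

with $\alpha,\gamma>0$ and $\rho^T_{1,2}=e^{-\beta\epsilon_{1,2}}/\langle e^{-\beta\epsilon_1}+e^{-\beta\epsilon_2}\rangle$ at inverse temperature $\beta$. Reference [1] takes $\gamma=\alpha$. We use the ratios

$$
a=\frac{\alpha}{\omega_B},\quad g=\frac{\gamma}{\omega_B},\quad \nu=\frac{\Delta}{\omega_B},\quad z=\frac{W}{\omega_B},\quad
r=\frac{\mu}{\omega_B}=\frac{2R}{d},\quad w=\frac W\Delta,\quad \kappa=\frac\gamma\alpha. \tag{3}
$$

Note that $r$ does not depend on the field.

The trace of $\rho$ relaxes independently of $\mu$. For the other components let $X=\rho_{11}-\rho_{22}$ and $p=2i\rho_{21}$, and let $f=\rho^T_1-\rho^T_2=\sum_mf_me^{imk}$. For the difference of two solutions of (2), the quantity $\langle X^2+|p|^2\rangle$ has time derivative $-2\alpha\langle X^2\rangle-2\gamma\langle|p|^2\rangle$. A steady state is therefore unique and determines all long-time averages. It satisfies

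$$
(a+\partial)X=af-r\,\mathrm{Re}\,p,\qquad (g+\partial+ih)p=rX,\qquad h=\nu-z\cos k. \tag{4}
$$

The operator $\partial+ih$ has eigenvalues $i(\nu-\ell)$, with $\ell$ an integer. Its complete orthonormal eigenfunctions are

$$
u_\ell=e^{-i(\ell k-z\sin k)}=\sum_mJ_{\ell+m}(z)\,e^{imk}, \tag{5}
$$

where $J_\ell$ is the Bessel function. Let $n$ be the integer nearest to $\nu$, and put $\delta=\nu-n$, $u=u_n$ and $J=J_n(z)$. We call the range $|\delta|\le\frac12$ the $n$th window. Separating the resonant mode from the others, we have

$$
p=cu+rGX,\qquad (g+i\delta)c=r\langle\bar uX\rangle,\qquad
GF=\sum_{\ell\ne n}\frac{u_\ell\langle\bar u_\ell F\rangle}{g+i(\nu-\ell)}, \tag{6}
$$

where a bar denotes complex conjugation. With the real operator $K=(G+\bar G)/2$, the first of Eqs. (4) becomes $(a+\partial+r^2K)X=af-r\,\mathrm{Re}(cu)$.

Let $S_bF$ be the periodic solution $Y$, of zero mean, of $(b+\partial)Y=F-\langle F\rangle$. Likewise let $AF$ be the periodic $Y$ of zero mean for which $(a+\partial+r^2K)Y-F$ is constant. This $Y$ exists and is unique for every $r$. Indeed, $S_aK$ is compact, and the homogeneous problem has no nonzero solution because $\langle YKY\rangle\ge0$ for real $Y$. Iteration gives

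$$
A=\sum_{m\ge0}(-r^2S_aK)^mS_a . \tag{7}
$$

In the mean-square norm $S_a$ is bounded by 1 and $K$ by 2. The series thus converges geometrically for $2r^2<1$, at every field, temperature and damping. For larger $r$ one keeps the harmonics up to an order $m_0>2r^2-1$ as a finite matrix, and the same expansion converges on the remaining ones.

Let $P$ be the reflection $k\to-k$, and let ${\sf T}$ denote the transpose for the pairing $\langle F_1F_2\rangle$. Since $Pu_\ell=\bar u_\ell$ and $\partial^{\sf T}=P\partial P$,

$$
G^{\sf T}=PGP,\qquad K^{\sf T}=PKP,\qquad A^{\sf T}=PAP. \tag{8}
$$

Now put $x=\langle X\rangle$, $v=Au$ and $\varphi=1-r^2AK1$, where $1$ is the constant function. The nonconstant part of the equation for $X$ is solved by

$$
X=x\varphi+aAf-r\,\mathrm{Re}(cv). \tag{9}
$$

We insert this into the average of that equation and into the equation for $c$. Using (8) and $Pf=f$, we obtain

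$$
\sigma x+r\,\mathrm{Re}(\mathcal Jc)=a\langle\varphi f\rangle,\qquad
\Lambda c+\Theta\bar c=r(\mathcal Jx+as), \tag{10}
$$

with

$$
\begin{gathered}
\sigma=a+r^2\langle K\varphi\rangle,\qquad
\mathcal J=J-r^2\langle Kv\rangle=\langle\bar u\varphi\rangle,\qquad s=\langle fv\rangle,\\
\Lambda=g+i\delta+\tfrac12r^2\langle\bar uv\rangle,\qquad \Theta=\tfrac12r^2\langle\bar u\bar v\rangle .
\end{gathered} \tag{11}
$$

By construction $(a+\partial+r^2K)\varphi=\sigma$. Multiplying by $\varphi$ and averaging gives $\sigma\ge a\langle\varphi^2\rangle>0$. The system (10) is nonsingular, because a null vector would give a nonzero solution of (4) with $f=0$. The steady state therefore exists, and is determined by one population $x$ and one coherence $c$.

## III. CURRENT

### A. Exact expression

As in Ref. [1], the current is $j=\langle\rho_{11}\partial\epsilon_1+\rho_{22}\partial\epsilon_2\rangle$, in units of $d$ times the carrier density. At $\mu=0$ it takes the Esaki-Tsu value

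$$
j_0=\frac{Ua}{1+a^2},\qquad
U=-\big\langle(\epsilon_1-\Delta_1)\rho^T_1+(\epsilon_2-\Delta_2)\rho^T_2\big\rangle>0. \tag{12}
$$

The coupling changes $X$ by $-r(a+\partial)^{-1}\mathrm{Re}\,p$, and $X$ contributes $-\frac12W\langle X\sin k\rangle$ to the current. Hence

$$
j-j_0=\frac{rW}{2(1+a^2)}\big\langle(\cos k+a\sin k)\,\mathrm{Re}\,p\big\rangle . \tag{13}
$$

The averages of Eqs. (4) give $r\langle\mathrm{Re}\,p\rangle=a(f_0-x)$ and $\langle h\,\mathrm{Re}\,p\rangle=-g\langle\mathrm{Im}\,p\rangle$. With $W\cos k=\Delta-\omega_Bh$, it follows that

$$
j=\frac{\alpha\omega_B}{\alpha^2+\omega_B^2}\Big(U+\frac\Delta2Z\Big),\qquad
Z=f_0-x+r\,\mathrm{Re}\langle\chi p\rangle,\qquad \chi=w\sin k-\frac{i\kappa}{\nu}. \tag{14}
$$

To evaluate $Z$ we define

$$
\begin{gathered}
\xi=r^2\,\mathrm{Re}(G^{\sf T}\chi),\qquad \tau=1-\langle\xi\varphi\rangle,\qquad t=\langle\chi u\rangle-\langle\xi v\rangle,\\
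x_*=a\langle\varphi f\rangle/\sigma,\qquad q=t+\tau\mathcal J/\sigma,\qquad y=\mathcal Jx_*+as .
\end{gathered} \tag{15}
$$

Equations (6) and (9) give $Z=f_0-\tau x+a\langle\xi Af\rangle+r\,\mathrm{Re}(tc)$. The first of Eqs. (10) gives $x=x_*-r\,\mathrm{Re}(\mathcal Jc)/\sigma$, and the second then reads

$$
\Big(\Lambda+\frac{r^2\mathcal J^2}{2\sigma}\Big)c+\Big(\Theta+\frac{r^2\mathcal J\bar{\mathcal J}}{2\sigma}\Big)\bar c=ry .
$$

Solving for $c$, we find

$$
Z=B+\frac NM, \tag{16}
$$

where

$$
\begin{aligned}
B&=f_0-\tau x_*+a\langle\xi Af\rangle,\\
M&=\Lambda\bar\Lambda-\Theta\bar\Theta+V,\qquad
V=\frac{r^2}{\sigma}\,\mathrm{Re}\big(\mathcal J^2\bar\Lambda-\mathcal J\bar{\mathcal J}\Theta\big),\\
N&=r^2\,\mathrm{Re}\big[q(\bar\Lambda y-\Theta\bar y)\big]-\frac{ar^4}{\sigma}\,\mathrm{Im}(\bar{\mathcal J}t)\,\mathrm{Im}(\bar{\mathcal J}s).
\end{aligned} \tag{17}
$$

Equations (14)–(17) hold for all values of the parameters.

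The second-order term is most easily read from (13), by putting $X=a(a+\partial)^{-1}f$ into the equation for $p$:

$$
j-j_0=\frac{r^2\omega_B}{2(1+a^2)}\,\mathrm{Re}\sum_{\ell,m}
\frac{[\ell J_\ell(z)-iazJ_\ell'(z)]\,J_{\ell+m}(z)}{g+i(\nu-\ell)}\,\frac{af_m}{a+im}+O(r^4). \tag{18}
$$

This differs from the result of Ref. [1], whose interband term contains only the first harmonic of $f$. The missing $m=0$ term dominates the peaks at weak damping. For example, take $W_1=0$, $W<\Delta$ and zero temperature, so that $f=1$. The interband term of Ref. [1] then vanishes, whereas (18) has peaks of leading height $r^2\omega_BnJ^2/2g$.

### B. Line shape

From here on the bands are separated, $0<w<1$, so that $f_0>0$. We take $n\ge1$ and $a\le1$. The band parameters, $\beta$ and $\kappa$ are fixed. In this subsection the constant $C$, and the constants implied by $O$, depend on these alone and not on $n$, $r$, $\delta$ or $a$. We assume that

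$$
\zeta=r^2/\sqrt n
$$

is smaller than a constant of the same kind. This covers every resonance if the dipole moment is small, and all high resonances whatever its size.

The difficulty is that $J$ is exponentially small in $n$. Errors that are merely powers of $1/n$ would swamp it, so we estimate the coefficients along complex paths.

We allow $\delta$ and $a$ to be complex as well, with $|\delta|\le\frac23$ and $a$ within $1/(4+4\kappa)$ of $[0,1]$, keeping $g=\kappa a$ and $z=w(n+\delta)$. A bar now denotes the analytic continuation of the complex conjugate, so that $\bar u=1/u$. Real and imaginary parts are continued accordingly. The bounds (20)–(24) hold throughout this domain, which has two consequences:

- By Cauchy's inequality, at physical parameter values the derivatives in $\delta$ and $a$ obey the same bounds.
- By Schwarz's lemma, a quantity that vanishes at $a=0$ may be divided by $a$ without changing its bound.

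**Paths.** Write $u=e^{-in\psi}e^{i\delta w\sin k}$, with $\psi=k-w\sin k$. The bands cross at $k=\pm ik_0$, where $\cosh k_0=1/w$ and $\partial\psi=0$. There $\psi=\pm i\eta$, with

$$
\eta=\cosh^{-1}(1/w)-\sqrt{1-w^2}.
$$

At fixed $\mathrm{Re}\,k$, the function $\mathrm{Im}\,\psi$ increases strictly from $0$ to at least $\eta$ as $\mathrm{Im}\,k$ goes from $0$ to $k_0$. The condition $\mathrm{Im}\,\psi=\eta$ therefore defines a periodic path $\mathcal C_+$ in this strip. It is smooth except for a right-angle corner at $ik_0$ in each period. Let $\mathcal C_-=-\mathcal C_+$.

On each of $\mathcal C_\pm$ and on the real axis, $e^{in\psi}$ has constant modulus. Let $\|\cdot\|$ be the maximum modulus on the chosen path, so that $\|u\|\,\|\bar u\|\le C$. Put $\lambda=1/n$ on the real axis and $\lambda=n^{-1/2}$ on $\mathcal C_\pm$.

The integral of $e^{\pm in\psi}$ over any arc of at most one period is bounded by $C\lambda$ times the modulus of the integrand. On the real axis this follows by one integration by parts, since $\partial\psi\ge1-w$. On $\mathcal C_\pm$ we remove the points within $n^{-1/2}$ of a corner and integrate by parts on the rest. There $|\partial\psi|$ exceeds a constant times the distance to the corner, so both pieces contribute $O(n^{-1/2})$.

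**Operator bounds.** For entire periodic $F$,

$$
S_bF(k)=\int_{k-2\pi}^k\Big[\frac{e^{-b(k-k')}}{1-e^{-2\pi b}}-\frac1{2\pi b}\Big]F(k')\,dk',\qquad
GF=u\,S_{g+i\delta}(\bar uF). \tag{19}
$$

The kernel is regular at $b=0$. It and its derivative in $k'$ are bounded for $b=a$ and $b=g\pm i\delta$, since these values stay away from the nonzero multiples of $i$. Hence $\|S_bF\|\le C\|F\|$, and integration by parts gives

$$
\|S_b(u^{\pm1}F)\|+|\langle u^{\pm1}F\rangle|\le C\lambda\,\|u^{\pm1}\|\,(\|F\|+\|\partial F\|). \tag{20}
$$

By its differential equation, $Y=S_{g+i\delta}(\bar uF)$ obeys $\|Y\|+\|\partial Y\|\le C\|\bar u\|\|F\|$. Applying (20) to $\bar uF$ and to $uY$, we get

$$
\|GF\|\le C\|F\|,\qquad \|GF\|\le C\lambda(\|F\|+\|\partial F\|),\qquad \|S_aGF\|\le C\lambda\|F\|. \tag{21}
$$

The same bounds hold for $\bar G$ and $K$. By (8), the first two also hold for the transposes. Thus (7) converges on each path, with

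$$
\|AF\|\le2\|S_aF\|,\qquad \|(A-S_a)F\|\le C\zeta\|S_aF\| .
$$

Each term of the series is entire and periodic. Any average in (11) or (15) may therefore be moved, term by term, to whichever path we prefer.

**Zero damping.** At $a=0$ and real $\delta$, the operators $S_a$, $K$ and $A$ are real and antisymmetric. This gives $\sigma=0$, $\mathrm{Re}\,\Lambda=0$ and $\Theta=0$. It also gives $\langle\bar u\varphi\rangle=J-r^2\langle KA\bar u\rangle=\bar{\mathcal J}$, so $\mathcal J$ is real. These identities extend analytically to complex $\delta$.

**The real axis.** Let $F$ and its first two derivatives be bounded, and put $F_1=F/ih$. Applying $G$ to $(g+\partial+ih)F_1=F+(g+\partial)F_1$ gives

$$
GF=F_1-u\langle\bar uF_1\rangle-G(g+\partial)F_1=\frac{F}{ih}+O(n^{-2}),
$$

by (20) and (21). The leading term cancels in $K1$, and in $\xi$ it leaves $-r^2\kappa/\nu h$. So $\varphi-1$, $\xi$ and $\sigma-a$ are all $O(r^2/n^2)$. Also $\|v\|\le C/n$. Writing $D=\mathrm{Im}\,\Lambda$ and using the identities at $a=0$, we obtain

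$$
\begin{gathered}
\sigma/a-1,\quad \tau-1,\quad x_*-f_0,\quad B\ =\ O(r^2/n^2),\\
D=\delta+O(r^2/n),\qquad \mathrm{Re}\,\Lambda=g\,[1+O(r^2/n)],\qquad \Theta=O(ar^2/n).
\end{gathered} \tag{22}
$$

**The path $\mathcal C_-$.** Here $\|u\|\le Ce^{-n\eta}$. Put $\mathcal E=n^{-1/2}e^{-n\eta}$. Then $v=O(\mathcal E)$ and $v-S_au=O(\zeta\mathcal E)$, while $r^2K^{\sf T}1$ and $\xi$ are $O(\zeta)$. Since $f$ and $\chi$ are bounded on the path,

$$
\mathcal J=J+O(\zeta\mathcal E),\qquad s=s_0+O(\zeta\mathcal E),\qquad t=t_0+O(\zeta\mathcal E). \tag{23}
$$

The leading terms are $O(\mathcal E)$, and

$$
s_0=\langle fS_au\rangle=\sum_{m\ne0}\frac{f_mJ_{n+m}(z)}{a+im},\qquad
t_0=\langle\chi u\rangle=-iwJ_n'(z)-\frac{i\kappa J}{\nu}.
$$

These estimates now control $V$ and $N$. Define the Rabi frequency in units of $\omega_B$, $\Omega=rJ$, and

$$
N_0=\frac{r^2}{a}\,\mathrm{Re}\big[(J+at_0)(g-iD)(f_0J+as_0)\big].
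$$

By (22) and (23), $aV$ differs from $g\Omega^2$ by $O(\zeta r^2\mathcal E^2)$. Likewise, $a$ times the first term of $N$ differs from $aN_0$ by $O(\zeta r^2\mathcal E^2)$. Both differences vanish at $a=0$, where $\mathcal J$, $aq$ and $y$ are real, $\Lambda$ is imaginary and $\Theta=0$. We may therefore divide them by $a$. The second term of $N$ is $O(r^4\mathcal E^4)$, which is no larger. Hence

$$
V=\kappa\Omega^2+O(\zeta r^2\mathcal E^2),\qquad N=N_0+O(\zeta r^2\mathcal E^2),\qquad N_0=O(r^2\mathcal E^2). \tag{24}
$$

For physical parameters, $J/\mathcal E$ lies between two positive constants. At large $n$ this follows from Debye's formula [14],

$$
J_n(nw)\sim(2\pi n)^{-1/2}(1-w^2)^{-1/4}e^{-n\eta},
$$

which is uniform for $w$ in compact subsets of $(0,1)$. For the remaining $n$ it holds because the first positive zero of $J_n$ exceeds $\sqrt{n(n+2)}>z$ [14].

Thus $M=(D^2+g^2+\kappa\Omega^2)[1+O(\zeta)]$, and throughout the window

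$$
Z=\frac{N_0+O(\zeta\Omega^2)}{D^2+g^2+\kappa\Omega^2}+O\Big(\frac{r^2}{n^2}\Big),\qquad
N_0=\kappa f_0\Omega^2\,[1+O(|D|+a)]. \tag{25}
$$

This is the line shape. Its error is uniform as the damping goes to zero, and it assumes nothing about the ratio $\Omega/g$. The detuning $D$ includes the shift of the resonance to all orders in $r$. The terms $s_0$ and $t_0$ describe the asymmetry of the line.

At the center of the line, $D=0$, Eqs. (14) and (25) give

$$
j-j_0=\frac{n\alpha f_0}{2}\,\frac{\mu^2J^2}{\mu^2J^2+\alpha\gamma}\,[1+O(\zeta+a)]+O\Big(\frac{\alpha r^2}{n}\Big). \tag{26}
$$

The height saturates at $n\alpha f_0/2$, independently of the dipole moment. In that limit half of the population difference is held in the upper band. Each of these carriers returns at the rate $\alpha$, having advanced by $n$ cells.

### C. Number of peaks

A resonance produces a peak only if its slope overcomes that of the Esaki-Tsu background. We now fix any $r\ne0$, allow the constants to depend on it, and take $n$ large. We consider fields $\omega_B\ge2\alpha$, which lie beyond the Esaki-Tsu maximum.

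Along the current-voltage curve $a=\alpha\nu/\Delta$. We use a dot for $d/d\nu=\partial_\delta+(a/\nu)\partial_a$, and define

$$
\Omega_n=rJ_n(nw),\qquad g_n=\frac{\gamma n}{\Delta},\qquad \Gamma^2=g_n^2+\kappa\Omega_n^2,\qquad Q^2=D^2+\Gamma^2 .
$$

Cauchy's inequality, applied to (22)–(24), gives the following:

- $\dot B$ and $\ddot B$ are $O(n^{-2})$.
- $\dot D-1$ and $\ddot D$ are $O(1/n)$.
- $\dot N$ and $\ddot N$ are $O(\Omega_n^2)$.
- The first two derivatives of $M-D^2$ are $O(\Gamma^2)$.
- $\Omega=\Omega_n[1+O(|D|+1/n)]$.

Consequently $N/(\kappa f_0\Omega_n^2)$ and $M/Q^2$ both equal $1+O(n^{-1/2}+Q)$, and $M/Q^2$ is bounded away from zero. For $m=0,1,2$ the quotient rule then gives

$$
\frac{d^m(Z-B)}{d\nu^m}=\kappa f_0\Omega_n^2\Big[\frac{\partial^mQ^{-2}}{\partial D^m}+O\Big(\frac{n^{-1/2}+Q}{Q^{2+m}}\Big)\Big]. \tag{27}
$$

By (14), $dj/d\nu$ is a positive multiple of

$$
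\Phi=\frac{1-a^2}{1+a^2}\Big(1+\frac{\Delta Z}{2U}\Big)+\frac{\nu\Delta\dot Z}{2U}.
$$

Put $\Pi=n\Delta\kappa f_0\Omega_n^2/2U$, which is exponentially small in $n$. Then

$$
\Phi=\frac{1-a^2}{1+a^2}+O(1/n)+\frac{\Pi}{Q^3}\Big[-\frac{2D}{Q}+O(n^{-1/2}+Q)\Big], \tag{28}
$$

$$
\dot\Phi=O(1/n)+\frac{\Pi}{Q^4}\Big[\frac{6D^2-2\Gamma^2}{Q^2}+O(n^{-1/2}+Q)\Big]. \tag{29}
$$

The function $2\Pi D/Q^4$ is largest at $D=\Gamma/\sqrt3$, where it equals

$$
\Sigma=\frac{3\sqrt3}{8}\frac{\Pi}{\Gamma^3}=\frac{\Xi_n}{\alpha\gamma^2}\Big(\frac{g_n}{\Gamma}\Big)^3,\qquad
\Xi_n=\frac{3\sqrt3}{16}\,\frac{f_0\Delta^2}{U}\Big(\frac{r\Delta}{n}\Big)^2J_n^2(nw).
$$

Fix a margin $0<\theta<1$. In what follows, $o(1)$ refers to $n\to\infty$ and is uniform in $\alpha$.

Suppose first that $\alpha\gamma^2\ge(1+\theta)\Xi_n$, so that $\Sigma\le1/(1+\theta)$. Where $Q\ge1/n$, the last term of (28) is exponentially small and $\Phi\ge\frac35-o(1)$. Where $Q<1/n$, we have $a=o(1)$ and $\Phi\ge1-\Sigma-o(1)$. In both cases $\Phi>0$, so the current decreases with the field.

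Suppose instead that $\alpha\gamma^2\le(1-\theta)\Xi_n$. Then $g_n^3\le C\Pi$, so $\Gamma$ and $a$ are exponentially small. If $\kappa\Omega_n^2\le\theta g_n^2/2$, then

$$
\Sigma\ge(1-\theta)^{-1}(1+\theta/2)^{-3/2}\ge1+\theta/4 .
$$

Otherwise $\Sigma$ exceeds a constant times $n/|\Omega_n|$, and is large. In either case (28) shows that $\Phi>0$ in a fixed neighborhood of $D/\Gamma=-1/\sqrt3$, and $\Phi<0$ in a fixed neighborhood of $D/\Gamma=1/\sqrt3$. The current has a maximum between these points.

This maximum is the only one in the window. At any zero of $\Phi$, Eq. (28) forces $\Pi/Q^3$ to exceed a positive constant. Then $Q$ is exponentially small and $\Pi/Q^4$ is large. The zero lies outside the two neighborhoods, so by (29) $\dot\Phi$ has the sign of $3D^2-\Gamma^2$ there. Every zero with $|D|<\Gamma/\sqrt3$ is thus a downward crossing, and there can be only one. All other zeros are minima of the current.

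We have shown that for each $\theta$ there is an $n_0$, independent of $\alpha$, such that for $n\ge n_0$ the current in the $n$th window has

$$
\begin{cases}
\text{exactly one peak,}&\text{if }\ \alpha\gamma^2\le(1-\theta)\,\Xi_n,\\[2pt]
dj/dE<0\ \text{ wherever }\omega_B\ge2\alpha,&\text{if }\ \alpha\gamma^2\ge(1+\theta)\,\Xi_n .
\end{cases} \tag{30}
$$

The threshold $\Xi_n$ is therefore asymptotically sharp, including its numerical factor.

By Debye's formula, $\Xi_n$ is asymptotic to a constant times $\Delta^3n^{-3}e^{-2n\eta}$. Only a bounded number of windows are left undecided by (30), and the last peak has $2\eta n+3\ln n=\ln(\Delta^3/\alpha\gamma^2)+O(1)$. As $\alpha\to0$ at fixed $\gamma/\alpha$, the number of windows containing a peak at $\omega_B\ge2\alpha$ is thus

$$
\mathcal N=\frac{L-3\ln L}{2\eta}+O(1),\qquad L=\ln\frac{\Delta^3}{\alpha\gamma^2}. \tag{31}
$$

Temperature and dipole moment enter only the bounded term. The exponent $\eta$ decreases with bandwidth, from about $0.65$ at $W=0.4\Delta$ to about $0.093$ at $W=0.8\Delta$. This gives a quantitative form to the trend seen in Ref. [1].

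By (26), a peak is saturated only when $\mu^2J^2>\alpha\gamma$, which holds asymptotically for the first two thirds of the peaks. The last third are exponentially low, and appear only because they are narrow. Equation (30) also shows that the differential conductance is negative without interruption from $\omega_B=2\alpha$ up to $\omega_B=\Delta/[\mathcal N+O(1)]$.

## IV. CONCLUSIONS

We have obtained the current between two dissipative Bloch bands to all orders in the dipole coupling, with separate relaxation and dephasing rates. For separated bands we have established the line shape of the Zener resonances with a uniform error bound, the saturation of their heights, and the threshold at which each becomes a peak. The number of peaks grows logarithmically with the scattering time. A measurement of the last visible peak would test Eq. (30), which weights dephasing more heavily than relaxation.

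The results have several limits. We keep only two bands, and the relaxation in Eq. (2) is phenomenological; its shortcomings for insulators are discussed in Ref. [15]. The exact formula holds for overlapping bands, but the estimates of Secs. III B and III C require $W<\Delta$. We have not evaluated their constants, nor shown them to be uniform as the gap closes or the temperature vanishes. Finally, Eqs. (30) and (31) refer to a fixed dipole moment, with $\mu$ proportional to the field. The plots of Ref. [1] instead hold $\mu$ fixed. Equations (14)–(17) cover that case too, but counting its peaks would require a separate analysis.
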